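\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{vojta}{Vojta's inequality (V)}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\eps{{\varepsilon}}
\def\bx{{\mathbf x}}
\def\by{{\mathbf y}}
\def\bz{{\mathbf z}}
\def\bw{{\mathbf w}}
\def\cP{{\mathcal P}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Jarn\'\i k--Besicovitch theorem for powers]{On the Jarn\'\i k--Besicovitch theorem for the powers of a real or $p$-adic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a real or $p$-adic number $\xi$, let $\lambda_n(\xi)$ be the exponent of simultaneous rational approximation to $\xi,\xi^2,\ldots,\xi^n$. Taking as input Vojta's height inequality, a proof of which has recently been announced, we determine the Hausdorff dimension of the sets $\{\lambda_n\ge\lambda\}$ and $\{\lambda_n=\lambda\}$ for every $\lambda>0$ and every $n\ge 5(1+1/\lambda)^4$. It equals the lower bound found by Badziahin and Bugeaud in the real case and by Badziahin, Bugeaud and Schleischitz in the $p$-adic case. For large $n$, their work gives the dimension when $\lambda>1/3$.
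\end{abstract}

\maketitle

\section{Introduction}

In this paper, $K$ is either $\R$ or $\Q_p$, and $|\cdot|$ is its usual absolute value, extended to $\overline K$. For a vector or a polynomial over $K$, we write $\|\cdot\|$ for the largest absolute value of its entries. The height $H(\cdot)$ of a non-zero rational vector or polynomial is the largest Archimedean absolute value of its entries, once these have been scaled to coprime integers. The height of an algebraic number is that of its minimal polynomial.

\begin{definition}
Let $n\ge1$ be an integer and $\xi$ an element of $K$. The exponent $\lambda_n(\xi)$ is the supremum of the real numbers $\lambda$ for which
$$
0<\max_{1\le i\le n}|x_0\xi^i-x_i|\le \|\bx\|\,H(\bx)^{-1-\lambda}
$$
holds for infinitely many $\bx=(x_0,\ldots,x_n)$ with coprime integer coordinates.
\end{definition}

Here $\|\bx\|=H(\bx)$ if $K=\R$ and $\|\bx\|=1$ if $K=\Q_p$. We thus recover the exponent of Bugeaud and Laurent \cite{BuLa05} and its $p$-adic version \cite{BBS21}. The theorem of Jarn\'\i k and Besicovitch gives the Hausdorff dimension of the level sets of $\lambda_1$, and the main metric problem on these exponents is to do the same for $\lambda_n$.

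For $K=\R$, this problem is solved for $n=2$ \cite{BDV07,VV06}, for $n=3$ \cite{Ba25,BaSh26}, and for $\lambda$ close to $1/n$ \cite{Be12,BY23,Ba24}. We study the opposite situation, in which $\lambda$ is fixed and $n$ is large. Set
$$
m=1+\lfloor 1/\lambda\rfloor,\qquad d_{n,k}(\lambda)=\frac{(k+1)(1-(k-1)\lambda)}{(n-k+1)(1+\lambda)}.
$$
After work of Schleischitz \cite{Schl16} on the case $\lambda>1$, it was proved in \cite{BaBu20} for $K=\R$ and in \cite{BBS21} for $K=\Q_p$ that
\begin{equation}\label{known}
\max_{1\le k\le m}d_{n,k}(\lambda)\le\dim\{\xi\in K:\lambda_n(\xi)\ge\lambda\}\le\max_{1\le k\le m}\frac{n-k+1}{n-2k+2}\,d_{n,k}(\lambda),
\end{equation}
provided that $\lambda>1/\lfloor (n+1)/2\rfloor$. The two bounds agree only when the right-hand maximum is attained at $k=1$. For large $n$, this happens precisely when $\lambda>1/3$.

The gap has a simple origin. The coordinates of a good approximation satisfy a linear recurrence of some order $k\le m$, whose characteristic polynomial has a root near $\xi$. The lower bound comes from the polynomials which are so small that Minkowski's theorem supplies an approximation. The upper bound allows all those which could possibly supply one. We close the gap by showing that few polynomials of intermediate size do so. For this we use the following statement, conjectured by Vojta \cite[Conjecture 3.4.3]{Vo87}.

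\begin{vojta}
Let $Y$ be a smooth projective variety over $\Q$, with canonical bundle $\omega_Y$. Let $D$ be a simple normal crossings divisor and $\mathcal A$ an ample line bundle on $Y$. Let $v$ be a place of $\Q$ and $m_v(D,\cdot)$ a local height for $D$ at $v$. For every $\eps>0$, we have
$$
h_{\omega_Y}(z)+m_v(D,z)\le\eps\,h_{\mathcal A}(z)+O(1)
$$
for all $z$ in $Y(\Q)$ outside a proper Zariski closed subset of $Y$.
\end{vojta}

A proof of a stronger inequality was announced in 2026; see the account in \cite{Man26}, where it is used as a theorem. We have not checked that proof, and we therefore keep (V) as an explicit hypothesis in our main results. It enters only through Proposition~\ref{tangent}.

We write $\dim$ for the Hausdorff dimension and $v_0$ for the place of $\Q$ attached to $K$. For $\xi$ in $K$ and a non-zero $\by$ in $\bigwedge^jK^{n+1}$, we put
$$
\gamma(\xi)=(1,\xi,\ldots,\xi^n),\qquad \dist(\xi,\by)=\|\gamma(\xi)\wedge\by\|/\|\by\|.
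$$
The constants implied by $\ll$, $\asymp$ and $O(\cdot)$ may depend on $K$, on $n$, and on the parameters which are fixed in the statement at hand.

\section{Main results}

Our main theorem states that the lower bound in \eqref{known} is the true value.

\begin{theorem}\label{main}
Assume {\rm (V)}. Let $\lambda$ be a positive real number, set $m=1+\lfloor1/\lambda\rfloor$, and let $n\ge5m^4$ be an integer. Then
\begin{align*}
\dim\{\xi\in K:\lambda_n(\xi)\ge\lambda\}&=\dim\{\xi\in K:\lambda_n(\xi)=\lambda\}\\
&=\max_{1\le k\le m}\frac{(k+1)(1-(k-1)\lambda)}{(n-k+1)(1+\lambda)}.
\end{align*}
\end{theorem}

When $k$ is replaced by $k+1$, the numerator increases by $1-(2k+1)\lambda$. This locates the maximum for large $n$.

\begin{corollary}\label{cor}
Assume {\rm (V)}. Let $k\ge2$ be an integer and $\lambda$ a real number with $1/(2k+1)<\lambda\le1/(2k-1)$. For every sufficiently large $n$, we have
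$$
\dim\{\xi\in K:\lambda_n(\xi)=\lambda\}=\frac{(k+1)(1-(k-1)\lambda)}{(n-k+1)(1+\lambda)}.
$$
\end{corollary}

The change of behaviour at $1/3$ observed in \cite{BaBu20,BBS21} is thus the first of an infinite sequence, located at $1/3,1/5,1/7,\ldots$ At $\lambda=1/3$, Theorem~\ref{main} gives the dimension $3/(2(n-1))$ for $n\ge1280$.

We have not tried to optimize the condition $n\ge5m^4$, and we say nothing about smaller $n$. Some condition is needed: for $K=\R$, $n\ge2$ and $\lambda$ slightly larger than $1/n$, the lower bound $(2-(n-1)\lambda)/(1+\lambda)$ of Beresnevich \cite{Be12} exceeds every $d_{n,k}(\lambda)$.

Theorem~\ref{main} rests on a counting result. To a non-zero rational polynomial $P(Z)=a_0+\cdots+a_kZ^k$, with $k\le n$, we attach the $k$-dimensional space
$$
\Lambda_P=\{\bx\in\Q^{n+1}: a_0x_i+\cdots+a_kx_{i+k}=0\ \text{ for } 0\le i\le n-k\}.
$$
Fix $c_0>0$. For an integer $H\ge2$, let $\cP_k(H)$ be the set of primitive irreducible integer polynomials of degree $k$ with $H/2<H(P)\le H$ and $|a_k|\ge c_0\|P\|$. The last condition keeps their roots in a bounded part of $\overline K$.

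\begin{theorem}\label{count}
Assume {\rm (V)}. Let $k,n$ be integers with $2\le k\le n$, and $\delta,A$ positive real numbers with $\delta\le k$. Call $P$ in $\cP_k(H)$ \emph{exceptional} if there are a root $\alpha$ of $P$ in $K$, a non-zero $\bx$ in $\Lambda_P$, and a real number $Q$ such that
\begin{equation}\label{exc}
H^{n+k+1}\le Q\le H^A,\qquad \dist(\alpha,\bx)\le Q^{-1},\qquad H(\bx)^k\le Q^{k-1}H^{n-k+1-\delta}.
\end{equation}
Then the number of exceptional polynomials in $\cP_k(H)$ is
$$
\ll H^{k+1-\frac{\delta}{k^2(2k+1)}}.
$$
\end{theorem}

The value $\delta=0$ in \eqref{exc} corresponds to Minkowski's theorem. What matters for Theorem~\ref{main} is that the saving is linear in $\delta$ and does not depend on $n$ or $A$.

Let us outline the proof. An exceptional polynomial determines a subspace of $\Lambda_P$ of abnormally small height, for a suitably twisted norm. We let $a_0$ run through a sparse arithmetic progression, and suppose that many of its terms are exceptional. A monodromy argument shows that the subspace cannot depend algebraically on $a_0$. Vojta's inequality, applied to many terms at once, then produces a first order deformation of the subspace whose height is too small to exist.

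The use of such inequalities on fibre powers goes back to Caporaso, Harris and Mazur \cite{CHM97}, and McKinnon \cite{McK11} has applied (V) to count rational points. The relation between (V) and tangent vectors of small height is in the spirit of Vojta's tautological conjecture \cite{Vo11}.

\section{Auxiliary results}

By a \emph{normed space} we mean a finite-dimensional $\Q$-vector space $V$ with a Euclidean norm on $V\otimes\R$ and a lattice, which defines a norm $\|\cdot\|_v$ at each finite place $v$. Subspaces, quotients and exterior powers inherit this structure. For a non-zero $x$ in $V$, set $h(x)=\sum_v\log\|x\|_v$. Let $h(V)$ be the value of $h$ at a generator of the top exterior power of $V$. On the standard space $\Q^N$ we have $h=\log H+O(1)$.

Let $\eta_1\le\cdots\le\eta_k$ be the logarithms of the successive minima of $V$, where $k=\dim_\Q V$. We use two classical facts \cite[Chapter IV]{Schm80}, in which the error terms depend only on $k$. By Minkowski's theorem, $\eta_1+\cdots+\eta_k=h(V)+O(1)$. By Mahler's theorem on compound bodies, the logarithmic minima of $\bigwedge^jV$ are the sums $\eta_{i_1}+\cdots+\eta_{i_j}$ with $i_1<\cdots<i_j$, up to $O(1)$.

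For two vectors $\by,\by'$ of a space $W$, we denote by $[\by,\by']$ their product in $\bigwedge^2W$. This notation avoids confusion when $W$ is itself an exterior power.

The space $\Lambda_P$ is the orthogonal of the span of $P,ZP,\ldots,Z^{n-k}P$. The coordinates of the exterior product of these polynomials are forms of degree $n-k+1$ in $a_0,\ldots,a_k$, with no non-trivial common zero. Hence
\begin{equation}\label{hLambda}
h(\Lambda_P)=(n-k+1)\log H(P)+O(1).
\end{equation}

Let $\alpha$ be in a bounded part of $K$, let $Q\ge1$, and take $\varpi$ in $K$ with $|\varpi|\asymp Q$. The \emph{twisted} structure on $\Q^{n+1}$ is obtained by replacing the norm at $v_0$ with the standard norm of
$$
\bigl(x_0,\ \varpi(x_1-\alpha x_0),\ \ldots,\ \varpi(x_n-\alpha^nx_0)\bigr).
$$
This norm is diagonal in the basis $\gamma(\alpha),e_1,\ldots,e_n$, where $e_0,\ldots,e_n$ is the canonical basis. We write $h^*$ for the twisted height. Any $\by$ in $\bigwedge^j\Q^{n+1}$ can be written $\gamma(\alpha)\wedge\by_1+\by_2$, where $\by_1,\by_2$ involve only $e_1,\ldots,e_n$. Its twisted norm is $\asymp\max\{Q^{j-1}\|\by_1\|,Q^j\|\by_2\|\}$, and $\|\gamma(\alpha)\wedge\by\|\asymp\|\by_2\|$. Therefore, for $\by\ne0$,
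\begin{equation}\label{twist}
h^*(\by)=h(\by)+(j-1)\log Q+\log\max\{1,Q\dist(\alpha,\by)\}+O(1).
\end{equation}

\begin{lemma}\label{gap}
Let $P$ in $\cP_k(H)$ be exceptional, with $\alpha$ and $Q$ as in \eqref{exc}. There are $j$ with $1\le j<k$ and a non-zero $\by$ in $\bigwedge^j\Lambda_P$ such that
\begin{equation}\label{close}
h(\by)\ll\log H,\qquad \dist(\alpha,\by)\ll H(\by)^{-1}H^{-2},
\end{equation}
and such that every $\by'$ in $\bigwedge^j\Lambda_P$ which is not a multiple of $\by$ satisfies
\begin{equation}\label{rigid}
h^*([\by,\by'])\ge2h^*(\by)+\frac{2\delta}{k(k-1)}\log H-O(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta_1\le\cdots\le\eta_k$ be the logarithmic minima of $\Lambda_P$ for the twisted structure. Since $\gamma(\alpha)$ lies in $\Lambda_P\otimes K$, we get from \eqref{hLambda} and \eqref{twist} that
$$
\Sigma:=\eta_1+\cdots+\eta_k=(n-k+1)\log H+(k-1)\log Q+O(1).
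$$
By \eqref{exc} and \eqref{twist}, we have $k\eta_1\le\Sigma-\delta\log H+O(1)$. The sum of the differences $\eta_i-\eta_1$ is at most $k(k-1)/2$ times the largest gap between consecutive minima. Thus, for some $j<k$,
$$
\eta_{j+1}-\eta_j\ge\frac{2\delta}{k(k-1)}\log H-O(1).
$$
Let $\by$ be the exterior product of independent vectors realizing the first $j$ minima, so that $h^*(\by)\le\eta_1+\cdots+\eta_j\le j\Sigma/k$. Up to $O(1)$, the height of a plane in $\bigwedge^j\Lambda_P$ is at least the sum of the first two logarithmic minima of this space. By Mahler's theorem, this sum is $2(\eta_1+\cdots+\eta_j)+\eta_{j+1}-\eta_j+O(1)$. This proves \eqref{rigid}.

By \eqref{twist}, we have $h(\by)\le h^*(\by)+O(1)\ll\log H$ and
\begin{align*}
h(\by)+\log\dist(\alpha,\by)&\le\frac jk\Sigma-j\log Q+O(1)\\
&=\frac jk\bigl((n-k+1)\log H-\log Q\bigr)+O(1).
\end{align*}
As $Q\ge H^{n+k+1}$, this gives \eqref{close}.
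\end{proof}

A sequence of points on an irreducible variety is \emph{generic} if each proper closed subset contains only finitely many of its terms. Every sequence of rational points in an affine space has a subsequence which is generic in an irreducible subvariety: it suffices to take a subsequence whose Zariski closure is minimal.

\begin{proposition}\label{tangent}
Assume {\rm (V)}. Let $Y$ be an irreducible affine variety over $\Q$ and $(\bz_\nu)$ a generic sequence in $Y(\Q)$. Let $u_1,\ldots,u_r$ be regular functions on $Y$ such that $\Q(Y)$ has transcendence degree $e\ge1$ over $\Q(u_1,\ldots,u_r)$. Fix finitely many non-zero vectors $\by$ of regular functions on $Y$. Fix also finitely many pairs $(E,f)$, where $E$ is a finite extension of $\Q(Y)$ and $f$ is in $E$.

Then, for every large $\nu$, there are a non-zero rational tangent vector $\tau$ to $Y$ at $\bz_\nu$ and positive numbers $c_v$, almost all equal to $1$, such that:
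\begin{enumerate}
\item[(i)] $\tau u_1=\cdots=\tau u_r=0$;
\item[(ii)] $\|[\by,\tau\by]\|_v\le c_v\|\by\|_v^2$ at $\bz_\nu$, for each $\by$ and each place $v$;
\item[(iii)] for each $(E,f)$, we have $|\tau f|\le c_{v_0}|f|$ at every $K$-point above $\bz_\nu$ of the normalization of $Y$ in $E$;
\item[(iv)] $\displaystyle\sum_v\log c_v\le\frac2e\sum_{i=1}^r\log H(1,u_i(\bz_\nu))+o\bigl(\log H(1,\bz_\nu)\bigr)$.
\end{enumerate}
\end{proposition}

In (ii) the norms are the standard ones. In (iii) the normalization is \'etale above $\bz_\nu$ for large $\nu$, so $\tau$ has a unique lift.

\begin{proof}
We may suppose that each $f$ is non-zero. Choose a smooth dense open subset $U$ of $Y$ on which no $\by$ vanishes, above which the normalizations are \'etale and the functions $f$ are units. By Hironaka's theorem, $U$ has a smooth projective compactification $Y'$ such that $D=Y'\setminus U$ is a simple normal crossings divisor, and such that the $u_i$ and the $\by$ define morphisms from $Y'$ to projective spaces. Note that $Y'$ is geometrically irreducible, since its rational points are dense.

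Fix an adelic metric on the tangent bundle $T_{Y'}$ and a continuous metric on the logarithmic tangent bundle $T_{Y'}(-\log D)$ over $Y'(K)$. For $\bz=\bz_\nu$ in $U$, let $V$ be the tangent space at $\bz$, equipped with the second metric at $v_0$ and with the first one at the other places. After changing finitely many norms by bounded factors, $V$ is a normed space. The determinants of the two bundles are $\omega_{Y'}^{-1}$ and $\omega_{Y'}^{-1}(-D)$. Since the sequence is generic, (V) gives
$$
h(V)=h_{\omega_{Y'}}(\bz)+m_{v_0}(D,\bz)+O(1)\le o\bigl(\log H(1,\bz)\bigr).
$$

The differential of a morphism from $Y'$ to a projective space has norm at most $C_v$ at $v$, where $C_v$ does not depend on $\bz$ and equals $1$ for almost all $v$. This holds at $v_0$ as well, because $T_{Y'}(-\log D)$ maps to $T_{Y'}$. The tangent line to $\mathbb P^1$ at $u_i(\bz)$ has height $-2\log H(1,u_i(\bz))+O(1)$. Hence, on replacing a subspace of $V$ by its intersection with the kernel of $du_i$, we increase its height by at most $2\log H(1,u_i(\bz))+O(1)$. The common kernel of the $du_i$ has dimension $e$ for large $\nu$. By Minkowski's theorem, it contains a non-zero $\tau$ with
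$$
h(\tau)\le\frac2e\sum_{i=1}^r\log H(1,u_i(\bz))+o\bigl(\log H(1,\bz)\bigr).
$$
Take $c_v=C_v\|\tau\|_v$, with $C_v$ large enough for all our morphisms. Then (i), (ii) and (iv) hold.

For (iii), let $\pi:\widetilde Y\to Y'$ be the normalization of $Y'$ in $E$. It is unramified outside $D$, and the divisor of $f$ lies above $D$. In characteristic zero, $\pi^*\Omega_{Y'}(\log D)$ coincides in codimension one with the sheaf of forms having logarithmic poles along $\pi^{-1}(D)$. Thus $df/f$ is a section of this vector bundle in codimension one, hence everywhere, as $\widetilde Y$ is normal. Its norm is bounded on the compact set $\widetilde Y(K)$. We get (iii) after enlarging $C_{v_0}$.
\end{proof}

We also need two uniform bounds for points on curves. The first is \cite[Theorem 3]{HB02}. The second is \cite[Theorem 1.1]{PaSa22}, which refines a result of Walkowiak \cite{Wa05}.

\begin{theorem}\label{HB}
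An irreducible projective plane curve of degree $d\ge2$ over $\Q$ has $\ll_{d,\eps}X^{2/d+\eps}$ rational points of height at most $X$, for every $\eps>0$.
\end{theorem}

\begin{theorem}\label{HIT}
Let $\Phi(t,y)$ be an irreducible polynomial over $\Q$ of total degree $d$ and of positive degree in $y$. The number of integers $t$ in $[-T,T]$ for which $\Phi(t,\cdot)$ is reducible is $\ll_d(1+\log H(\Phi))^6\,T^{1/2}$.
\end{theorem}

\section{Proof of Theorem \ref{count}}

Set
$$
T=\lfloor H^{\delta/k^2}\rfloor,\qquad\beta=\frac1{2k+1}.
$$
Choose an integer $M\asymp H/T$ with $MT\ge2H+1$, and prime to $p$ if $K=\Q_p$. The set $\cP_k(H)$ is covered by $\ll H^{k+1}/T$ progressions
$$
\{P_0+tM:\ t=0,1,\ldots,T-1\},
$$
where $P_0$ has integer coefficients of size $O(H)$. It is enough to show that, for large $H$, each progression contains at most $T^{1-\beta}$ exceptional polynomials.

Suppose that this fails for a sequence of values of $H$ tending to infinity, and select an offending progression for each of them. All the objects below depend on $H$. The notation $o(\cdot)$ refers to this sequence, from which we freely extract subsequences.

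For each exceptional $P_0+tM$, fix $\alpha_t$ and $Q_t$ as in \eqref{exc}, and let $\by_t$ be given by Lemma~\ref{gap}. By the box principle, there are a set $B$ of such values of $t$ and a number $S\le H^{O(1)}$ such that
$$
\#B\ge T^{1-\beta-o(1)},\qquad S\le H(\by_t)<2S\quad(t\in B).
$$
We may also assume that the integer $j$ of Lemma~\ref{gap} depends neither on $t$ nor on $H$, and that one fixed coordinate of $\by_t$ is non-zero for all $t$ in $B$. We scale $\by_t=(y_{t,I})_I$ so that this coordinate is $1$.

\begin{lemma}\label{free}
For each index $I$, let $\Phi_I$ be a non-zero polynomial in $\Q[t,y]$, depending on $H$, of bounded degree and of height at most $H^{O(1)}$. Then only $o(\#B)$ elements $t$ of $B$ satisfy $\Phi_I(t,y_{t,I})=0$ for all $I$. The same holds along any subsequence.
\end{lemma}

\begin{proof}
Suppose that $\gg\#B$ elements satisfy these equations, along a subsequence. We first show that $\by_t$ is a rational function of $t$ on a large set, then bound the degree of this function, and finally compare the $k$ roots of $P_0+tM$.

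An irreducible factor of $\Phi_I$ which does not involve $y$ vanishes for $O(1)$ values of $t$. By Theorem~\ref{HIT}, a factor of degree at least $2$ in $y$ has a rational zero above at most $T^{1/2+o(1)}$ values of $t$. This is negligible, since $\beta<1/2$. Consequently, there is a subset $B'$ of $B$ with $\#B'\gg\#B$ on which every $y_{t,I}$ is given by a rational function of $t$ of bounded degree.

Let a bar denote the projection on the first $k$ coordinates, as well as the induced map on $j$-vectors. For $P$ in $\cP_k(H)$, the condition $|a_k|\ge c_0\|P\|$ shows that this projection maps $\Lambda_P\otimes K$ onto $K^k$ with a bounded inverse. Thus $\|\bar\by_t\|\asymp\|\by_t\|$, and \eqref{close} gives
\begin{equation}\label{proj}
\|\bar\gamma(\alpha_t)\wedge\bar\by_t\|\ll S^{-1}H^{-2}\|\bar\by_t\|,\qquad H(\bar\by_t)<2S.
\end{equation}
By clearing denominators, we find a polynomial map $\bw$ with values in $\bigwedge^j\Q^k$, whose entries have no common factor, such that $\bw(t)$ is a non-zero multiple of $\bar\by_t$ for $t$ in $B'$. Its degree $L$ is bounded, and we may assume that it is constant.

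We claim that
\begin{equation}\label{degree}
k(L+1)\beta\log T\le\log(ST)+o(\log H).
\end{equation}
Since $k\beta=(1-\beta)/2$, this is clear if $L=0$. Otherwise, choose an integer combination $w_2$ of the entries of $\bw$ which has degree $L$, and then one, $w_1$, which is coprime to $w_2$. Each choice has to avoid a bounded number of hyperplanes, so the coefficients of the combinations can be taken bounded. The plane curve $w_2(t)y=w_1(t)$ is irreducible of degree $L+1$. By \eqref{proj}, it has at least $\#B'-L$ rational points of height $\ll ST$. Theorem~\ref{HB} yields
$$
(L+1)(1-\beta)\log T\le2\log(ST)+o(\log H),
$$
which is \eqref{degree}.

Put $\rho=T$ if $K=\R$ and $\rho=1$ if $K=\Q_p$. The polynomial $G=-P_0/(M\rho)$ satisfies $\|G\|\ll1$, its coefficient of $Z^k$ has absolute value $\asymp1$, and
$$
G(\alpha_t)=t/\rho,\qquad|t/\rho|\le1\qquad(t\in B).
$$
Let $\mathbf W(s)$ be a scalar multiple of $\bw(\rho s)$ whose largest coefficient has absolute value $1$, and set
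$$
\mathbf R(Z)=\bar\gamma(Z)\wedge\mathbf W(G(Z)).
$$
The entries of $\mathbf R$ have degree less than $k(L+1)$. By \eqref{proj}, we have $\|\mathbf R(\alpha_t)\|\ll S^{-1}H^{-2}$ for $t$ in $B'$.

A disc of radius $\ell$ in $K$ contains at most $2T\ell+1$ of the points $t/\rho$. We can thus select $k(L+1)$ elements of $B'$ for which these points are at mutual distances $\gg\#B'/T\ge T^{-\beta-o(1)}$. Since $G$ is uniformly Lipschitz on bounded sets, the same lower bound holds for the corresponding $\alpha_t$. By Lagrange interpolation and \eqref{degree}, the coefficients of $\mathbf R$ are
$$
\ll S^{-1}H^{-2}\,T^{k(L+1)\beta+o(1)}\le TH^{-2+o(1)},
$$
so they tend to $0$.

Along a subsequence, $G$ tends to a polynomial $G_\infty$ of degree $k$ and $\mathbf W$ tends to a non-zero $\mathbf W_\infty$. Then $\bar\gamma(Z)\wedge\mathbf W_\infty(G_\infty(Z))$ vanishes identically. Take $s$ such that $\mathbf W_\infty(s)\ne0$ and $G_\infty-s$ has $k$ distinct roots $\zeta_1,\ldots,\zeta_k$. The vectors $\bar\gamma(\zeta_i)$ form a basis of $\overline K^{\,k}$, and the exterior product of each of them with the non-zero $j$-vector $\mathbf W_\infty(s)$ is zero. This is impossible, as $j<k$.
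\end{proof}

\begin{proof}[End of the proof of Theorem \ref{count}]
Fix an integer $N$ so large that
\begin{equation}\label{N}
\frac{k+2}{N}+\frac{\delta}{k^2}<\frac{\delta}{k(k-1)}.
\end{equation}
Let $\bz^{(0)}$ be the tuple formed by $M$ and the $k+1$ coefficients of $P_0$. We choose $t_1,\ldots,t_N$ in $B$ one after another, and set $\bz^{(i)}=(\bz^{(i-1)},t_i,\by_{t_i})$. All these tuples have height at most $H^{O(1)}$.

Suppose that $\bz^{(i-1)}$ is defined. Let $\Psi=(\Psi_I)_I$ be a system of integer polynomials in the variables $(\bz,t,y)$, independent of $H$. Say that $t$ in $B$ is \emph{caught} by $\Psi$ if, for every $I$, the polynomial $\Psi_I(\bz^{(i-1)},\cdot,\cdot)$ is non-zero and vanishes at $(t,y_{t,I})$. By Lemma~\ref{free}, each system catches $o(\#B)$ elements. There are countably many systems. By a diagonal argument, we can choose $t_i$ in such a way that each system catches it for only finitely many $H$.

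Pass to a subsequence along which $\bz^{(N)}$ is generic in an irreducible affine variety $Y$ over $\Q$. We use the same letters for the coordinate functions on $Y$, and write $\by_i$ for $\by_{t_i}$. In $\Q(Y)$, the field generated by $\bz^{(i)}$ has transcendence degree at least $2$ over the field generated by $\bz^{(i-1)}$. Indeed, otherwise each pair $(t_i,y_{i,I})$ would be algebraically dependent over the latter field, and the resulting system would catch $t_i$ for all large $H$. It follows that $\Q(Y)$ has transcendence degree $e\ge N$ over $\Q(\bz^{(0)},t_1,\ldots,t_N)$.

The polynomial $P_i=P_0+t_iM$ is irreducible over $\Q(Y)$, since its specializations are irreducible. Let $E_i=\Q(Y)(\alpha)$, where $\alpha$ is a root of $P_i$. Let $f_{i,I}$ in $E_i$ be the coordinates of $\by_i$ in the basis of $j$-vectors built from $\gamma(\alpha),e_1,\ldots,e_n$. We apply Proposition~\ref{tangent} to the vectors $\by_i$ and the pairs $(E_i,f_{i,I})$, taking for the functions $u$ the entries of $\bz^{(0)}$ and $t_1,\ldots,t_N$. For large $H$, we obtain $\tau\ne0$ and numbers $c_v$ with
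\begin{equation}\label{cv}
\sum_v\log c_v\le\frac2N\bigl((k+2)\log H+N\log T\bigr)+o(\log H).
\end{equation}

Since $\tau$ kills $\bz^{(0)}$ and $t_1,\ldots,t_N$, there is $i$ such that $\by':=\tau\by_i$ is non-zero. One coordinate of $\by_i$ is the constant $1$, so $\by'$ is not a multiple of $\by_i$. The relation $\by_i\in\bigwedge^j\Lambda_{P_i}$ holds identically on $Y$. It is given by equations which are linear in $\by_i$ and whose coefficients depend only on $P_i$. As $\tau$ kills the coefficients of $P_i$, the vector $\by'$ also lies in $\bigwedge^j\Lambda_{P_i}$.

For the same reason, the lift of $\tau$ at the root $\alpha_{t_i}$ kills $\alpha$. The coordinates of $\by'$ in the basis built from $\gamma(\alpha_{t_i}),e_1,\ldots,e_n$ are therefore the numbers $\tau f_{i,I}$. The twisted norm attached to $(\alpha_{t_i},Q_{t_i})$ is diagonal in this basis. By (iii), the twisted norm of $\by'$ is at most $c_{v_0}$ times that of $\by_i$. Using (ii) at the other places, we get
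$$
h^*([\by_i,\by'])\le2h^*(\by_i)+\sum_v\log c_v.
$$
In view of \eqref{N} and \eqref{cv}, this contradicts \eqref{rigid} for large $H$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix $\mu$ with $1/m<\mu<\lambda$. For $1\le k\le m$ we have $(k-1)\mu<1$, and we set
$$
\theta_k=\frac{1+\mu}{1-(k-1)\mu},\qquad\text{so that}\qquad d_{n,k}(\mu)=\frac{k+1}{\theta_k\,(n-k+1)}.
$$
In this section, the implied constants may also depend on $\xi$, except in estimates for the number of polynomials. The first lemma is the reduction behind the upper bound in \eqref{known}. It comes from \cite{BaBu20,BBS21} and relies on an idea of Davenport and Schmidt \cite{DaSc69}. We include the proof because we need to control the leading coefficient.

\begin{lemma}\label{rec}
There is $c_0>0$, depending only on $m$ and $K$, with the following property. Let $\xi_0$ in $K$ be transcendental with $\lambda_n(\xi_0)\ge\lambda$. Then there are integers $k,r$ with $1\le k\le m$ and $0\le r\le m$ such that, for $\xi=1/(\xi_0-r)$, the system
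\begin{equation}\label{system}
\bx\in\Lambda_P,\qquad\dist(\xi,\bx)\ll X^{-1-\mu},\qquad H(P)^{n-2k+2}\ll X^{1-(k-1)\mu}
\end{equation}
has solutions in which $X=H(\bx)$ is arbitrarily large and $P$ is a primitive integer polynomial of degree $k$ with $|a_k|\ge c_0\|P\|$.
\end{lemma}

\begin{proof}
Take $\bx$ of large height $X$ with $\dist(\xi_0,\bx)\le X^{-1-\mu}$. For $1\le l\le m+1$, consider the $l$ vectors $(x_i,\ldots,x_{i+n-l+1})$ with $0\le i<l$. Each is within $O(\|\bx\|X^{-1-\mu})$ of the line spanned by $(1,\xi_0,\ldots,\xi_0^{n-l+1})$. If they are independent, their exterior product thus has height $\ll X^{1-(l-1)\mu}$. As $m\mu>1$, they are dependent for $l=m+1$.

Let $l=k+1$ be the first value for which they are dependent. A dependence relation gives a primitive $P=a_0+\cdots+a_kZ^k$ with $\bx\in\Lambda_P$. The $k$ independent vectors obtained for $l=k$ span the analogue of $\Lambda_P$ in which $n$ is replaced by $n-k+1$. Hence \eqref{hLambda} gives $H(P)^{n-2k+2}\ll X^{1-(k-1)\mu}$.

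By Lagrange interpolation, $|P(r)|\gg\|P\|$ for some $r$ in $\{0,\ldots,m\}$, with a constant depending only on $m$ and $K$. View $\bx$ as the linear form $Z^i\mapsto x_i$. Replace $x_i$ by $\bx((Z-r)^{n-i})$, and $P$ by $Z^kP(r+1/Z)$. These substitutions are unimodular, they preserve the relation $\bx\in\Lambda_P$, and they send $\gamma(\xi_0)$ to a multiple of $\gamma(1/(\xi_0-r))$. The new leading coefficient is $P(r)$. Finally, some pair $(k,r)$ occurs for arbitrarily large $X$.
\end{proof}

\begin{lemma}\label{deriv}
Let $k\ge2$ and $0\le\kappa\le1$. The number of $P$ in $\cP_k(H)$ having a root $\alpha$ with $|P'(\alpha)|\le\|P\|\,H(P)^{-\kappa}$ is $\ll H^{k+1-\kappa}$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a root of $P'$ nearest to $\alpha$. Then $|\zeta-\alpha|\ll1$ and $|P^{(i)}(\alpha)|\,|\zeta-\alpha|^{i-1}\ll|P'(\alpha)|$ for $i\ge1$. Taylor's formula gives $|P(\zeta)|\ll\|P\|H^{-\kappa}$. Once $a_1,\ldots,a_k$ are fixed, $a_0$ thus lies in one of $k-1$ discs, of radius $\ll H^{1-\kappa}$ if $K=\R$ and $\ll H^{-\kappa}$ if $K=\Q_p$. In both cases, this leaves $\ll H^{1-\kappa}$ values for $a_0$.
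\end{proof}

We will use the Hausdorff--Cantelli lemma in the following form. Let $a,w$ be positive, and consider a set of algebraic numbers having $\ll H^a$ elements of height at most $H$. Then the numbers $\xi$ in $K$ such that $|\xi-\alpha|\ll H(\alpha)^{-w}$ for infinitely many $\alpha$ in this set form a set of dimension at most $a/w$.

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
The maps $\xi_0\mapsto1/(\xi_0-r)$ preserve the Hausdorff dimension, and $\mu$ can be taken arbitrarily close to $\lambda$. It is therefore enough to fix $k$ and to show that the numbers $\xi$ given by Lemma~\ref{rec} form a set of dimension at most $\max_{1\le l\le m}d_{n,l}(\mu)$.

Consider a solution of \eqref{system} and write $H=H(P)$. From $a_0x_0+\cdots+a_kx_k=0$ we get $|P(\xi)|\ll\|P\|X^{-1-\mu}$. Let $\alpha$ be a root of $P$ nearest to $\xi$, of degree $d$ and multiplicity $l$. As $X$ tends to infinity, $\alpha$ tends to $\xi$, so $H(\alpha)$ tends to infinity. Every root $\alpha'$ of $P$ satisfies $|\alpha-\alpha'|\le2|\xi-\alpha'|$. Hence
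\begin{equation}\label{root}
|\xi-\alpha|^l\ll X^{-1-\mu}\,\frac{\|P\|}{|P^{(l)}(\alpha)|},\qquad|P^{(l)}(\alpha)|\gg\|P\|H^{-2k},
\end{equation}
the second estimate being Liouville's inequality. We have $X^{1+\mu}\gg H^{\theta_k(n-2k+2)}$ by \eqref{system}, and $H\gg H(\alpha)^l$ by Gelfond's lemma. Since $\theta_k\ge1$, it follows that
\begin{equation}\label{crude}
|\xi-\alpha|\ll H(\alpha)^{-\theta_k(n-4k)}.
\end{equation}

Suppose first that $P$ is reducible infinitely often, with a fixed value of $d<k$. Then $\theta_k\ge\theta_{d+1}\ge\theta_d/(1-\mu)$. Moreover $n-4k\ge(1-\mu)n$, because $\mu n>n/m\ge4m$. The exponent $\theta_k(n-4k)$ in \eqref{crude} is thus at least $\theta_dn$. These numbers $\xi$ form a set of dimension at most $(d+1)/(\theta_dn)\le d_{n,d}(\mu)$.

We may now assume that $P$ is irreducible. By \eqref{root}, its other roots are at distance $\gg H^{-2k}$ from $\alpha$. By \eqref{crude}, $\alpha$ is then the only root nearest to $\xi$ when $H$ is large, and so it lies in $K$. Define $\delta$, $\kappa$ and $\sigma$ by
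$$
X^{1-(k-1)\mu}=H^{n-k+1-\delta},\qquad|P'(\alpha)|=\|P\|H^{-\kappa},\qquad\sigma=\max\{\delta+\kappa,0\}.
$$
We have $H^\delta\ll H^{k-1}$ and $1\ll H^\kappa\ll H^{2k}$, so $\sigma\le3k$ for large $H$. By \eqref{root},
\begin{equation}\label{fine}
|\xi-\alpha|\ll X^{-1-\mu}H^\kappa\ll H^{-\theta_k(n-k+1-\sigma)}.
\end{equation}
Fix $\eps$ in $(0,1)$. There is a multiple $\sigma_0$ of $\eps$ in $[0,3k]$ such that $\sigma_0\le\sigma<\sigma_0+\eps$ infinitely often. We claim that, for large $H$, the corresponding polynomials $P$ belong to a set, independent of $\xi$, which has
\begin{equation}\label{claim}
\ll H^{k+1-\sigma_0/(3k^3)}
\end{equation}
elements of height at most $H$. This is trivial if $\sigma_0=0$, which is always the case when $k=1$. Let then $k\ge2$ and $\sigma_0>0$.

The polynomials with $\kappa\ge\sigma_0/(3k^3)$ are covered by Lemma~\ref{deriv}. For the others, we have
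$$
\delta-(k-1)\kappa=\sigma-k\kappa\ge\frac{3k^3-k}{3k^3}\,\sigma_0>\delta_0:=\frac{k^2(2k+1)}{3k^3}\,\sigma_0.
$$
In particular, $\delta_0\le k$ if this case occurs for large $H$. By \eqref{system} and \eqref{fine}, we have $\dist(\alpha,\bx)\le Q^{-1}$ for some $Q\asymp X^{1+\mu}H^{-\kappa}$. Then
$$
X^kQ^{-(k-1)}\asymp H^{n-k+1-\delta+(k-1)\kappa}=o\bigl(H^{n-k+1-\delta_0}\bigr).
$$
Furthermore $\delta>0$, $\kappa<1$ and $\theta_k\ge1+2/m$, whence
$$
H^{n+k+2}\ll H^{(1+2/m)(n-2k)}\ll Q\ll H^{\theta_kn}.
$$
Let $H'$ be the power of $2$ with $H'/2<H\le H'$. For large $H$, the polynomial $P$ is therefore an exceptional element of $\cP_k(H')$, for the parameters $\delta_0$ and $A=\theta_kn+1$. Theorem~\ref{count}, summed over the powers of $2$, proves the claim.

By \eqref{fine} and \eqref{claim}, the numbers $\xi$ attached to $\sigma_0$ form a set of dimension at most
$$
\frac{k+1-\sigma_0/(3k^3)}{\theta_k\,(n-k+1-\sigma_0-\eps)}\le d_{n,k}(\mu)\,\frac{n-k+1-\sigma_0}{n-k+1-\sigma_0-\eps}.
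$$
This inequality is an equality if $\sigma_0=0$. For $k\ge2$ it follows from $n-k+1\ge3k^3(k+1)$, which holds since $n\ge5k^4$. There are finitely many values of $\sigma_0$ for each $\eps$, and we conclude by letting $\eps$ tend to $0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Choose $k\le m$ for which $s=d_{n,k}(\lambda)$ is maximal, and note that $0<s<1$. It remains to prove that $\{\lambda_n=\lambda\}$ has dimension at least $s$.

For almost every $\xi$ in $K$, there are infinitely many algebraic $\alpha$ in $K$ of degree $k$ with $|\xi-\alpha|<H(\alpha)^{-k-1}$. This is classical for $k=1$, and is proved in \cite{Be99} for $K=\R$ and in \cite{BBK05} for $K=\Q_p$. By the Mass Transference Principle \cite[Theorem 3]{BV06}, the set of transcendental $\xi$ such that $|\xi-\alpha|<H(\alpha)^{-(k+1)/s}$ for infinitely many such $\alpha$ has infinite $s$-dimensional Hausdorff measure. On this set, Mahler's exponent satisfies $w_k(\xi)\ge(k+1)/s-1$. The transference inequality
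$$
\lambda_n(\xi)\ge\frac{w_k(\xi)-n+k}{(k-1)w_k(\xi)+n},
$$
established in \cite{BaBu20,ChRo19} for $K=\R$ and in \cite{BBS21} for $K=\Q_p$, then gives $\lambda_n(\xi)\ge\lambda$.

On the other hand, the condition $n\ge5m^4$ is preserved when $\lambda$ increases, and $\max_kd_{n,k}(\lambda)$ is strictly decreasing in $\lambda$. By the upper bound, $\{\lambda_n>\lambda\}$ is a countable union of sets of dimension less than $s$, so its $s$-dimensional Hausdorff measure is zero. Hence $\{\lambda_n=\lambda\}$ has infinite $s$-dimensional Hausdorff measure.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba24} D. Badziahin, \emph{Simultaneous Diophantine approximation to points on the Veronese curve}, arXiv:2403.17685.

\bibitem{Ba25} D. Badziahin, \emph{Simultaneous Diophantine approximation on the three dimensional Veronese curve}, arXiv:2507.21401.

\bibitem{BaBu20} D. Badziahin and Y. Bugeaud, \emph{On simultaneous rational approximation to a real number and its integral powers, II}, New York J. Math. 26 (2020), 362--377.

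\bibitem{BBS21} D. Badziahin, Y. Bugeaud and J. Schleischitz, \emph{On simultaneous rational approximation to a $p$-adic number and its integral powers, II}, Proc. Edinb. Math. Soc. 64 (2021), 317--337.

\bibitem{BaSh26} D. Badziahin and N. Shulga, \emph{Simultaneous Diophantine approximation on the three-dimensional Veronese curve: the complete Hausdorff dimension story}, arXiv:2608.25335.

\bibitem{Be99} V. Beresnevich, \emph{On approximation of real numbers by real algebraic numbers}, Acta Arith. 90 (1999), 97--112.

\bibitem{Be12} V. Beresnevich, \emph{Rational points near manifolds and metric Diophantine approximation}, Ann. of Math. 175 (2012), 187--235.

\bibitem{BBK05} V. Beresnevich, V. Bernik and E. Kovalevskaya, \emph{On approximation of $p$-adic numbers by $p$-adic algebraic numbers}, J. Number Theory 111 (2005), 33--56.

\bibitem{BDV07} V. Beresnevich, D. Dickinson and S. Velani, \emph{Diophantine approximation on planar curves and the distribution of rational points}, Ann. of Math. 166 (2007), 367--426.

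\bibitem{BV06} V. Beresnevich and S. Velani, \emph{A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures}, Ann. of Math. 164 (2006), 971--992.

\bibitem{BY23} V. Beresnevich and L. Yang, \emph{Khintchine's theorem and Diophantine approximation on manifolds}, Acta Math. 231 (2023), 1--30.

\bibitem{BuLa05} Y. Bugeaud and M. Laurent, \emph{Exponents of Diophantine approximation and Sturmian continued fractions}, Ann. Inst. Fourier 55 (2005), 773--804.

\bibitem{CHM97} L. Caporaso, J. Harris and B. Mazur, \emph{Uniformity of rational points}, J. Amer. Math. Soc. 10 (1997), 1--35.

\bibitem{ChRo19} J. Champagne and D. Roy, \emph{A transference inequality for rational approximation to points in geometric progression}, Hardy--Ramanujan J. 42 (2019).

\bibitem{DaSc69} H. Davenport and W. M. Schmidt, \emph{Approximation to real numbers by algebraic integers}, Acta Arith. 15 (1969), 393--416.

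\bibitem{HB02} D. R. Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann. of Math. 155 (2002), 553--595.

\bibitem{Man26} \emph{Manin's conjecture for equivariant compactifications of algebraic groups and homogeneous spaces}, preprint (2026), arXiv:2612.37749. The height inequality is quoted there as Theorem A of reference 56.

\bibitem{McK11} D. McKinnon, \emph{Vojta's conjecture implies the Batyrev--Manin conjecture for K3 surfaces}, Bull. Lond. Math. Soc. 43 (2011), 1111--1118.

\bibitem{PaSa22} M. Paredes and R. Sasyk, \emph{Effective Hilbert's irreducibility theorem for global fields}, arXiv:2202.10420.

\bibitem{Schl16} J. Schleischitz, \emph{On the spectrum of Diophantine approximation constants}, Mathematika 62 (2016), 79--100.

\bibitem{Schm80} W. M. Schmidt, \emph{Diophantine approximation}, Lecture Notes in Math. 785, Springer, 1980.

\bibitem{VV06} R. C. Vaughan and S. Velani, \emph{Diophantine approximation on planar curves: the convergence theory}, Invent. Math. 166 (2006), 103--124.

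\bibitem{Vo87} P. Vojta, \emph{Diophantine approximations and value distribution theory}, Lecture Notes in Math. 1239, Springer, 1987.

\bibitem{Vo11} P. Vojta, \emph{Diophantine approximation and Nevanlinna theory}, in: Arithmetic geometry, Lecture Notes in Math. 2009, Springer, 2011, 111--224.

\bibitem{Wa05} Y. Walkowiak, \emph{Th\'eor\`eme d'irr\'eductibilit\'e de Hilbert effectif}, Acta Arith. 116 (2005), 343--362.

\end{thebibliography}

\end{document}
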